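\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem*{mainthm}{Theorem~\ref{thm:curl}}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbf R}
\newcommand{\VF}{\operatorname{VF}}
\newcommand{\nx}{\nabla_{\!x}}
\newcommand{\ny}{\nabla_{\!y}}

\begin{document}
\title[Amp\`ere's law on subdomains of $S^3$]{A short proof of Amp\`ere's law on subdomains of the three-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Parsley's formula for the curl of the Biot-Savart operator on a subdomain of the three-sphere. Written in the Cartesian coordinates of $\R^4$, the magnetic field is a sum of four cross products of gradients, and its curl follows from the product rule and the Hessian of a linear function. The same representation yields Maxwell's equations, the kernel of the operator and its compactness in a few lines each. We also recover Parsley's norm bound and the integral formula of DeTurck and Gluck.
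\end{abstract}

\maketitle

\section{Introduction}

In Euclidean space, a current $V$ on a region $\Omega$ generates the magnetic field
\[
BS(V)=\sum_{i=1}^3 \nabla y_i\times\nabla u_i,\qquad
u_i(y)=-\frac1{4\pi}\int_\Omega\frac{V_i(x)}{|y-x|}\,dx .
\]
Amp\`ere's law is easy there because each Cartesian component of $V$ has its own scalar potential. The three-sphere has no parallel frame in which to take components. We show that the Euclidean argument survives nonetheless, if one uses the four coordinates of $\R^4$ and replaces $\Delta$ by $\Delta-1$.

\subsection{The Biot-Savart operator}
Cantarella, DeTurck and Gluck \cite{CDG} studied $BS$ as an operator on vector fields over Euclidean domains. DeTurck and Gluck \cite{DG} found integral formulas for it on all of $S^3$, and Parsley \cite{P} developed the theory on subdomains of $S^3$.

Parsley proves his curl formula twice. The first proof rests on the Key Lemma of \cite{DG}, which he verifies by a long calculation with iterated triple products in $\R^4$. The second, the shortest earlier proof we know, uses the group structure of $S^3$. It starts from a three-term formula for $BS$ with an auxiliary kernel, taken from \cite{DG}, and uses the curl, divergence and brackets of left-invariant fields. Like that proof, ours uses the product rule for the curl of a cross product. Applying the rule to gradients of linear functions removes the need for the group, the correction terms and the auxiliary kernel. We assume no result of \cite{DG} or \cite{P}.

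The use of ambient components for electrodynamics on a sphere is an old idea in physics, found in Adler's work on $S^4$ \cite{A}. Huguet, Queva and Renaud \cite{HQR} give general formulas relating ambient and intrinsic Laplacians on one-forms. Our Lemma~\ref{lem:linear} is an elementary relative of those formulas, and for radial functions it amounts to the Key Lemma. What we contribute is this route to Parsley's theorems. A different route to the spherical kernel is the geometric one of Kuperberg \cite{K} for linking numbers and of Bechtluft-Sachs and Samiou \cite{BSS}, who invert $d$ on smooth exact forms by averaging over cone points.

\subsection{Summary of results}
The main theorem is \cite[Theorem 3.2]{P}. Its notation is explained in section~\ref{sec:background}.

\begin{mainthm}
Let $V$ be a smooth vector field on a subdomain $\Omega\subset S^3$, extended by zero. At every $y\in S^3-\partial\Omega$,
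\[
\nabla\times BS(V)(y)=V(y)-\ny\int_\Omega\phi_0\,\nabla\cdot V\,dx
+\ny\int_{\partial\Omega}\phi_0\,V\cdot\hat n\;d(area_x).
\]
\end{mainthm}

We prove it in section~\ref{sec:electro}, along with Maxwell's equations. In section~\ref{sec:properties} we deduce Parsley's other principal results: $BS$ is self-adjoint, its kernel consists of the gradients normal to $\partial\Omega$, and it is compact with an explicit bound on its norm. Section~\ref{sec:example} contains an example.

\section{Background on the Biot-Savart operator}\label{sec:background}

\subsection{The integral formula}
Let $S^3\subset\R^4$ be the unit sphere, oriented so that $(X\times Y)\cdot Z=\det(y,X,Y,Z)$ on $T_yS^3$. All differential operators are those of $S^3$, and $\Delta=\nabla\cdot\nabla$. A \emph{subdomain} $\Omega$ is a compact three-dimensional submanifold with piecewise smooth, possibly empty, boundary and outward normal $\hat n$. We write $\VF(\Omega)$ for its smooth vector fields. Fields on $\Omega$ are always extended by zero, and $\langle\,,\rangle$ is the $L^2$ inner product on $S^3$.

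Let $\alpha$ be the distance from $x$ to $y$, let $c=\cos\alpha=x\cdot y$, and put
\[
\phi=-\frac{\pi-\alpha}{4\pi^2\sin\alpha},\qquad \phi_0=c\,\phi .
\]
With $P_{yx}$ denoting parallel transport along the shortest geodesic from $x$ to $y$, the \emph{Biot-Savart operator} is
\begin{equation}\label{eq:bs}
BS(V)(y)=\int_\Omega P_{yx}V(x)\times\ny\phi\;dx,\qquad y\in S^3 .
\end{equation}
Remark~\ref{rmk:axioms} checks that this agrees with the axiomatic definition in \cite{P}.

\subsection{The scalar potential}
The function $\beta/\sin\beta$ is even and analytic on $(-\pi,\pi)$. Taking $\beta=\pi-\alpha$, we see that $\phi=F(c)$ with $F$ smooth on $[-1,1)$. Thus $\phi$ is singular only at $x=y$, where both $\phi$ and
\begin{equation}\label{eq:phiprime}
\phi'(\alpha)=\frac{\sin\alpha+(\pi-\alpha)\cos\alpha}{4\pi^2\sin^2\alpha}
\end{equation}
are $O(\alpha^{-2})$ and hence integrable. We need only the standard fact that $\phi$ inverts $\Delta-1$.

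\begin{lemma}\label{lem:scalar}
For $f\in L^2(S^3)$, the function $u(y)=\int\phi\,f(x)\,dx$ satisfies
\[
\Delta u-u=f,\qquad \nabla u=\int f(x)\,\ny\phi\,dx .
\]
Moreover $\|u\|_{H^2}\le C\|f\|$, and $u$ is smooth on any open set where $f$ is smooth.
\end{lemma}

\begin{proof}
On radial functions, $\Delta\psi-\psi=(\psi\sin\alpha)''/\sin\alpha$, which vanishes for $\psi=\phi$. By \eqref{eq:phiprime}, the flux $4\pi\phi'\sin^2\alpha$ tends to $1$ as $\alpha\to0$. Green's identity outside a shrinking ball about $x$ therefore gives $\int\phi\,(\Delta w-w)\,dy=w(x)$ for smooth $w$. Both formulas now hold weakly by Fubini's theorem. The last sentence of the lemma is elliptic regularity for $\Delta-1$; see \cite[Chapters 4 and 5]{T}.
\end{proof}

\section{Electrodynamics on subdomains of $S^3$}\label{sec:electro}

\subsection{Maxwell's equations}
In time $t$, a current $V\in\VF(\Omega)$ deposits charge with density $\rho=-t\,\nabla\cdot V$ in $\Omega$ and $\sigma=t\,V\cdot\hat n$ on $\partial\Omega$. The associated fields are $B=BS(V)$ and
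\[
E=\ny\int_\Omega\phi_0\,\rho\,dx+\ny\int_{\partial\Omega}\phi_0\,\sigma\;d(area_x).
\]

\begin{thm}\label{thm:maxwell}
In the interior of $\Omega$,
\[
\nabla\cdot E=\rho,\qquad \nabla\times E=-\frac{\partial B}{\partial t},\qquad
\nabla\cdot B=0,\qquad \nabla\times B=V+\frac{\partial E}{\partial t}.
\]
\end{thm}

\begin{proof}
Theorem~\ref{thm:curl} below says that $E=t\,(\nabla\times B-V)$, which gives the first and fourth equations. Both sides of the second are zero. The third holds because $B$ is a sum of cross products of gradients, by \eqref{eq:four} below.
\end{proof}

\begin{thm}\label{thm:curl}
Let $V$ be a smooth vector field on a subdomain $\Omega\subset S^3$, extended by zero. At every $y\in S^3-\partial\Omega$,
\begin{equation}\label{eq:main}
\nabla\times BS(V)(y)=V(y)-\ny\int_\Omega\phi_0\,\nabla\cdot V\,dx
+\ny\int_{\partial\Omega}\phi_0\,V\cdot\hat n\;d(area_x).
\end{equation}
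\end{thm}

\subsection{A lemma on linear functions}
For $a\in\R^4$, the function $\ell(y)=a\cdot y$ on $S^3$ has gradient $\nabla\ell=a-\ell y$, the tangential part of $a$. Differentiating once more and taking the tangential part, we find that its covariant derivative is $D_Y\nabla\ell=-\ell\,Y$. In particular $\Delta\ell=-3\ell$.

\begin{lemma}\label{lem:linear}
For any function $u$, smooth on an open subset of $S^3$,
\begin{equation}\label{eq:linear}
\nabla\times(\nabla\ell\times\nabla u)=(\Delta u-u)\,\nabla\ell+\nabla\bigl(\ell u-\nabla\ell\cdot\nabla u\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $X=\nabla\ell$ and $Y=\nabla u$. Hessians are symmetric, so $D_XY+D_YX=\nabla(X\cdot Y)$. The product rule then gives
\begin{align*}
\nabla\times(X\times Y)&=(\nabla\cdot Y)X-(\nabla\cdot X)Y+D_YX-D_XY\\
&=(\Delta u)X+3\ell\,Y+2D_YX-\nabla(X\cdot Y)\\
&=(\Delta u)\nabla\ell+\ell\,\nabla u-\nabla(\nabla\ell\cdot\nabla u).
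\end{align*}
Finally, $\ell\,\nabla u=\nabla(\ell u)-u\,\nabla\ell$.
\end{proof}

By density, \eqref{eq:linear} also holds in $L^2$ for $u\in H^2(S^3)$.

\subsection{Proving Amp\`ere's law}

\begin{proof}[Proof of Theorem~\ref{thm:curl}]
Let $V_1,\dots,V_4$ be the components of $V$ in $\R^4$, and let $u_i=\int_\Omega\phi\,V_i\,dx$ be their potentials. By Lemma~\ref{lem:scalar}, $\Delta u_i-u_i=V_i$ and $u_i$ is smooth off $\partial\Omega$. For $x\in\Omega$ put
\[
\ell_x(y)=V(x)\cdot y=\sum_i V_i(x)\,y_i .
\]

Parallel transport changes $V(x)$ by a vector in the plane spanned by $x$ and $y$. So does taking the tangential part at $y$. Hence $P_{yx}V(x)-\nabla\ell_x(y)$ lies in that plane and in $T_yS^3$. It is therefore a multiple of $x-cy=\ny c$, as is $\ny\phi$. Consequently $P_{yx}V(x)\times\ny\phi=\nabla\ell_x\times\ny\phi$, and integration over $x$ gives
\begin{equation}\label{eq:four}
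BS(V)=\sum_{i=1}^4\nabla y_i\times\nabla u_i .
\end{equation}

Apply Lemma~\ref{lem:linear} to each term. Since $V$ is tangent to the sphere, $\sum V_i\nabla y_i=V$, and so
\begin{equation}\label{eq:curl}
\nabla\times BS(V)=V+\nabla h,\qquad h=\sum_{i=1}^4\bigl(y_iu_i-\nabla y_i\cdot\nabla u_i\bigr).
\end{equation}

It remains to identify $h$. From $V(x)\cdot x=0$ we get $\nabla\ell_x\cdot\ny c=-c\,\ell_x$ and $V(x)\cdot\nx c=\ell_x$. Recalling that $\phi=F(c)$ and $\phi_0=cF(c)$, we obtain
\[
h(y)=\int_\Omega\bigl(\ell_x\phi-\nabla\ell_x\cdot\ny\phi\bigr)\,dx
=\int_\Omega (F+cF')\,\ell_x\,dx=\int_\Omega V\cdot\nx\phi_0\,dx .
\]
For $y\notin\partial\Omega$, the divergence theorem turns this into
\[
h(y)=-\int_\Omega\phi_0\,\nabla\cdot V\,dx+\int_{\partial\Omega}\phi_0\,V\cdot\hat n\;d(area_x);
\]
a sphere of radius $\varepsilon$ about $y$ contributes $O(\varepsilon)$, since $\phi_0=O(\alpha^{-1})$. Substituting in \eqref{eq:curl} gives \eqref{eq:main}. All these integrals are continuous in $y$ off $\partial\Omega$, so the formula holds at every such point.
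\end{proof}

\begin{remark}\label{rmk:L2}
The derivation of \eqref{eq:four} and \eqref{eq:curl} applies to every square-integrable $V$. Since $u_i\in H^2$, both $BS(V)$ and $h$ lie in $H^1(S^3)$, and \eqref{eq:curl} is an identity in $L^2(S^3)$. Curls and gradients are orthogonal on $S^3$, so
\begin{equation}\label{eq:orth}
\|\nabla\times BS(V)\|^2=\langle\nabla\times BS(V),V\rangle,\qquad
\|\nabla h\|^2=-\langle\nabla h,V\rangle .
\end{equation}
\end{remark}

\section{Properties of $BS$ on subdomains}\label{sec:properties}

\subsection{Self-adjointness}

\begin{proposition}\label{prop:sym}
For bounded measurable fields $V,W$ on $S^3$, we have $\langle BS(V),W\rangle=\langle V,BS(W)\rangle$.
\end{proposition}

\begin{proof}
The integrand of $BS(V)$ is $F'(c)\,\nabla\ell_x\times\ny c$, so
\[
\langle BS(V),W\rangle=\iint F'(x\cdot y)\,\det\bigl(y,V(x),x,W(y)\bigr)\,dx\,dy .
\]
The integral converges absolutely, and exchanging $(x,V)$ with $(y,W)$ permutes the columns evenly.
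\end{proof}

\subsection{The kernel}
The next result combines Theorems 4.1 and 4.5 of \cite{P}, where the space in (a) is called $HG\oplus GG$.

\begin{thm}\label{thm:kernel}
For $V\in\VF(\Omega)$, the following are equivalent:
\begin{enumerate}
\item[(a)] $V$ is a gradient on $\Omega$ and is normal to $\partial\Omega$;
\item[(b)] $BS(V)=0$ on $S^3$;
\item[(c)] $BS(V)=0$ on $\Omega$;
\item[(d)] $\nabla\times BS(V)=0$ in the interior of $\Omega$.
\end{enumerate}
\end{thm}

\begin{proof}
For every smooth field $A$ on $S^3$, the divergence theorem gives
\begin{equation}\label{eq:green}
\langle V,\nabla\times A\rangle=\int_\Omega A\cdot\nabla\times V\,dx+\int_{\partial\Omega}A\cdot(V\times\hat n)\;d(area).
\end{equation}
Assume (a), so that the right side vanishes. If $W$ is smooth on $S^3$ with potentials $w_i$, then \eqref{eq:four} shows that $BS(W)$ is the curl of the smooth field $-\sum w_i\nabla y_i$. Thus $\langle BS(V),W\rangle=\langle V,BS(W)\rangle=0$, proving (b). Clearly (b) implies (c), and (c) implies (d).

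Assume (d). Since $V$ vanishes outside $\Omega$, the first equation in \eqref{eq:orth} gives $\nabla\times BS(V)=0$ in $L^2(S^3)$. By \eqref{eq:curl}, $V=-\nabla h$ on $S^3$. So $V$ is a gradient on $\Omega$, and the first two terms in \eqref{eq:green} vanish for all $A$. This forces $V\times\hat n=0$.
\end{proof}

\begin{remark}\label{rmk:axioms}
Take $\Omega=S^3$. The field $BS(V)$ is divergence-free by \eqref{eq:four}. Its curl is $V$ when $\nabla\cdot V=0$, by Theorem~\ref{thm:curl}, and it vanishes when $V$ is a gradient, by Theorem~\ref{thm:kernel}. These are the three properties that characterize $BS$ in \cite[Definition 2.3]{P}. We have thus reproved the theorem of DeTurck and Gluck that \eqref{eq:bs} represents this operator.
\end{remark}

\subsection{When curl inverts $BS$}

\begin{proposition}
A field $V\in\VF(\Omega)$ satisfies $\nabla\times BS(V)=V$ in the interior of $\Omega$ if and only if it is divergence-free and tangent to $\partial\Omega$.
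\end{proposition}

\begin{proof}
Sufficiency is immediate from \eqref{eq:main}. Conversely, if $\nabla h=0$ in the interior of $\Omega$, the second equation in \eqref{eq:orth} gives $\nabla h=0$ on $S^3$. Then $V=\nabla\times BS(V)$ on $S^3$, so $\langle V,\nabla f\rangle=0$ for all smooth $f$. By the divergence theorem, $\nabla\cdot V=0$ and $V\cdot\hat n=0$.
\end{proof}

\subsection{Boundedness and compactness}
We end with \cite[Theorem 4.9]{P}. Compactness comes directly from \eqref{eq:four}. For the explicit constant we follow the argument of \cite{CDG,P}.

\begin{thm}
The operator $BS$ extends to a compact operator on the $L^2$ completion of $\VF(\Omega)$. If a ball of radius $R$ has the same volume as $\Omega$, then $BS(V)$ and the helicity $H(V)=\langle V,BS(V)\rangle$ satisfy
\[
\|BS(V)\|_{L^2(\Omega)}\le N(R)\,\|V\|,\qquad |H(V)|\le N(R)\,\|V\|^2,
\]
where $N(R)=\frac1\pi\bigl(2(1-\cos R)+(\pi-R)\sin R\bigr)$.
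\end{thm}

\begin{proof}
By \eqref{eq:four} and Lemma~\ref{lem:scalar}, $BS$ is bounded from $L^2$ to $H^1(S^3)$. The inclusion $H^1(S^3)\subset L^2(S^3)$ is compact by Rellich's theorem, so $BS$ is compact.

The logarithm of $\beta/\sin\beta$ has second derivative $\sin^{-2}\beta-\beta^{-2}>0$. So $\beta/\sin\beta$ is convex as well as even, and hence $\phi'$ is nonnegative and decreasing on $(0,\pi]$. If $\Omega^*$ is the ball of radius $R$ about $y$, it follows that $(\phi'(\alpha)-\phi'(R))(1_\Omega-1_{\Omega^*})\le0$. Integrating and using \eqref{eq:phiprime}, we get
\[
\int_\Omega\phi'\,dx\le\int_{\Omega^*}\phi'\,dx=\frac1\pi\int_0^R\bigl(\sin\alpha+(\pi-\alpha)\cos\alpha\bigr)\,d\alpha=N(R).
\]
By \eqref{eq:bs} and the Cauchy-Schwarz inequality, $|BS(V)(y)|^2\le N(R)\int_\Omega\phi'\,|V|^2\,dx$. Integrate over $y\in\Omega$ and use the same estimate with $x$ and $y$ exchanged. This proves the first bound, and the second follows from it.
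\end{proof}

\section{An example}\label{sec:example}

\begin{example}
Let $\Omega=S^3$ and $U(y)=My$, where $M$ is a skew-symmetric matrix. The components $U_i$ are linear, so $(\Delta-1)U_i=-4U_i$ and $u_i=-\frac14U_i$. Since $U=\sum U_i\nabla y_i$, formula \eqref{eq:four} gives
\[
BS(U)=\tfrac14\sum_i\nabla U_i\times\nabla y_i=\tfrac14\,\nabla\times U .
\]
For a Hopf field, $\nabla\times U=\pm2U$, and so $BS(U)=\pm\frac12U$. This agrees with \cite[Example 5.1]{P}.
\end{example}

\begin{thebibliography}{HQR}

\bibitem[A]{A} S.~L. Adler, \emph{Massless, Euclidean quantum electrodynamics on the 5-dimensional unit hypersphere}, Phys. Rev. D \textbf{6} (1972), 3445--3461.

\bibitem[BSS]{BSS} S.~Bechtluft-Sachs and E.~Samiou, \emph{Linking integrals on rank-1-symmetric spaces}, Trans. Amer. Math. Soc. \textbf{377} (2024), 7777--7792.

\bibitem[CDG]{CDG} J.~Cantarella, D.~DeTurck and H.~Gluck, \emph{The Biot-Savart operator for application to knot theory, fluid dynamics, and plasma physics}, J. Math. Phys. \textbf{42} (2001), 876--905.

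\bibitem[DG]{DG} D.~DeTurck and H.~Gluck, \emph{Electrodynamics and the Gauss linking integral on the 3-sphere and in hyperbolic 3-space}, J. Math. Phys. \textbf{49} (2008), 023504; expanded version arXiv:math/0510388.

\bibitem[HQR]{HQR} E.~Huguet, J.~Queva and J.~Renaud, \emph{Restriction of Laplace operator on one-forms: from $\R^{n+2}$ and $\R^{n+1}$ ambient spaces to embedded (A)dS$_n$ submanifolds}, arXiv:2201.03253.

\bibitem[K]{K} G.~Kuperberg, \emph{From the Mahler conjecture to Gauss linking integrals}, Geom. Funct. Anal. \textbf{18} (2008), 870--892.

\bibitem[P]{P} J.~Parsley, \emph{The Biot-Savart operator and electrodynamics on subdomains of the three-sphere}, arXiv:0904.3524.

\bibitem[T]{T} M.~E. Taylor, \emph{Partial Differential Equations I: Basic Theory}, 2nd ed., Springer, 2011.

\end{thebibliography}

\end{document}
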